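# A short proof of pathwise well-posedness for wave equations with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapouto, Li and Oh proved pathwise local well-posedness of the nonlinear wave equation on $\mathbb T^d$ with multiplicative noise that is white or fractional in time. We give a short proof of their full result, including the critical regularities. A trace inequality dominates the operator-valued noise by one scalar fractional Brownian motion. An Euler product then gives pathwise Strichartz estimates for the linear equation with noise, and the ordinary Strichartz contraction finishes the proof.

## 1. The result

### 1.1 Setting

Let $d\ge1$ and $k\ge2$ be integers, and let $\frac12\le\beta<1$. Consider

$$\partial_t^2u+(1-\Delta)u\pm u^k=u\,\Phi\partial_tW,\qquad (u,\partial_tu)|_{t=0}=f\in\mathcal H,\tag{1}$$

where $\mathcal H=\mathcal H^s=H^s(\mathbb T^d)\times H^{s-1}(\mathbb T^d)$. Here $W=\sum_{n\in\mathbb Z^d}B_ne_n$ and $e_n=e^{in\cdot x}$. The $B_n$ are standard complex fractional Brownian motions with Hurst index $\beta$, independent subject to $B_{-n}=\overline{B_n}$. Also $\Phi e_n=\phi_ne_n$, with $\phi_{-n}=\overline{\phi_n}$. Put

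$$s_c=\tfrac12-\tfrac1k\quad(d=1),\qquad s_c=\max\big(\tfrac d2-\tfrac2{k-1},\ \tfrac{d+1}4-\tfrac1{k-1},\ 0\big)\quad(d\ge2).$$

Our hypotheses are exactly those of [CLO]:

$$s\ge s_c,\ \text{ with } s>s_c \text{ if }(d,k)\in\{(2,2),(2,3),(3,2)\};\tag{2}$$

$$\sigma>\max(-s,s-1),\qquad \|\Phi\|_{\mathrm{HS}(L^2;H^\sigma)}^2=\sum_n\langle n\rangle^{2\sigma}|\phi_n|^2<\infty.\tag{3}$$

Taking real and imaginary parts, write $\Phi W=\sum_ng_nb_n$ with independent standard real fractional Brownian motions $b_n$. Here $g_0=\phi_0$, and for one $n$ from each pair $\pm n\neq0$,
$$g_n=\sqrt2\operatorname{Re}(\phi_ne_n),\qquad g_{-n}=-\sqrt2\operatorname{Im}(\phi_ne_n).$$

Let $S(t)$ be the unitary group on $\mathcal H$ of the equation $\partial_t^2u+(1-\Delta)u=0$, and let $\pi$ be the projection onto the first component. Set

$$A_n(f_0,f_1)=(0,g_nf_0),\qquad A_n(t)=S(-t)A_nS(t),\qquad (JF)_t=\int_0^tS(-\tau)(0,F(\tau))\,d\tau.$$

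For $y_t=S(-t)(u,\partial_tu)(t)$, equation (1) reads

$$dy=\sum_nA_n(t)y\,db_n+dh,\qquad h=\mp J(u^k),\qquad u=\pi S(\cdot)y.$$

As in [CLO], the noise enters through the Wiener integral $X$ and, when $\beta=\frac12$, the Itô integral $\mathbb X$:

$$X_{tr}f=\sum_n\int_r^tA_n(\tau)f\,db_n(\tau),\qquad \mathbb X_{tr}f=\sum_n\int_r^tA_n(\tau)X_{\tau r}f\,db_n(\tau).\tag{4}$$

All times lie in $[0,1]$. Unmarked norms are $\mathcal H$-norms or operator norms.

**Drivers.** For $\frac13<\alpha<\frac12$, an *$\alpha$-driver* is a pair $\mathbf X=(X_{tr},\mathbb X_{tr})_{r\le t}$ of families of bounded operators on $\mathcal H$ such that

$$X_{tr}=X_{t\tau}+X_{\tau r},\qquad \mathbb X_{tr}=\mathbb X_{t\tau}+\mathbb X_{\tau r}+X_{t\tau}X_{\tau r}\qquad(r\le\tau\le t),\tag{5}$$

$$\|\mathbf X\|:=\sup_{r<t}\frac{\|X_{tr}\|}{(t-r)^\alpha}+\sup_{r<t}\frac{\|\mathbb X_{tr}\|}{(t-r)^{2\alpha}}<\infty.$$

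For $\alpha>\frac12$ (the Young case), we set $\mathbb X=0$ and drop the second identity in (5). In both cases put $G=X+\mathbb X$.

**Solutions.** In the spirit of Davie [D], a continuous path $y:[0,T]\to\mathcal H$ *solves $dy=d\mathbf X\,y+dh$* if

$$\lim_{|\Pi|\to0}\sum_{[r,t]\in\Pi}\|R_{tr}\|=0,\qquad R_{tr}:=y_t-y_r-G_{tr}y_r-(h_t-h_r),\tag{6}$$

where $\Pi$ runs over partitions of $[0,T]$. In particular, $y_t-y_0-(h_t-h_0)$ is the limit of the Riemann sums that define the Young or rough integral.

A *solution of (1)* is such a path with $y_0=f$, $u=\pi S(\cdot)y\in\mathcal E_T$ and $h=\mp J(u^k)$. Here $\mathcal E_T$ is the Strichartz space of Lemma 4. Section 6 checks that these solutions are precisely those of [CLO].

Write $\|y\|_{V^\rho}$ for the supremum norm plus the $\rho$-variation on $[0,T]$, and put
$$\|y\|_{*}=\|y\|_{V^{1/\alpha}}+\|\pi S(\cdot)y\|_{\mathcal E_T}.$$

**Theorem.** *Assume (2) and (3). Fix $\alpha<\beta$ sufficiently close to $\frac12$, with $\alpha>\frac12$ if $\beta>\frac12$.*

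**(A)** *The integrals (4) have a version that is almost surely an $\alpha$-driver.*

**(B)** *For every $\alpha$-driver $\mathbf X$ and every $f\in\mathcal H$, equation (1) has at most one solution on any interval $[0,T]$. There are $T>0$ and a neighbourhood of $(f,\mathbf X)$ on which the solution exists on $[0,T]$ and is a Lipschitz function of the data and the driver, in the norm $\|\cdot\|_*$.*

**(C)** *Hence, outside one null set, (1) is locally well-posed for all $f\in\mathcal H$. For each $f$, one can take $T$ to be a positive stopping time, and the solution is adapted.*

### 1.2 Previous work and what is new

This result is due to Chapouto, Li and Oh [CLO, Theorems 1.4 and 1.5], whose proof is the only one I know. It has three main parts:

- A random tensor estimate for multiple Wiener integrals, followed by separate frequency analyses of $X$ and $\mathbb X$.
- Controlled rough integration combined with $U^p$–$V^{p'}$ duality.
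- Two fixed point arguments with high–low frequency decompositions. The white-in-time argument uses a system for three unknowns, in order to reach $d\ge6$, $k=2$, $s=s_c$.

Kaneshiro [K] has given a simpler proof of the abstract random tensor estimate, using decoupling and the noncommutative Khintchine inequality. That concerns only the first part.

The contribution here is a proof that needs none of these three parts. One positivity inequality and one frequency bound control both $X$ and $\mathbb X$. The rough analysis is confined to a linear equation. One contraction, for the single unknown $u$, then treats all cases.

Part (B) is also slightly stronger than its counterpart in [CLO]. The driver need not gain spatial derivatives, even when $d\ge6$, $k=2$, $s=s_c$. Uniqueness holds with no variation or controlled-path assumption on $y$.

The individual devices have precedents.

- Lemma 1 is the classical trace expansion associated with the type 2 property of Schatten classes [TJ]. These classes were used for linear stochastic flows in [GP], and recently for a wave operator path in [SW].
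- Lemma 2 is a form of the multiplicative sewing lemma [FPM], proved by Young's point-removal argument. See [CL] for forced linear rough equations.
- The exponents in Lemma 4 follow Lindblad and Sogge [LS].
- Lemma 5 is the Christ–Kiselev argument [CK], a relative of the embedding $V^p\subset U^q$. The idea of using variation norms for (1) comes from [CLO].
- Pathwise linear Strichartz estimates were used for stochastic Schrödinger equations in [BRZ].

No result of [CLO] is used. Beyond textbook facts, we quote only the homogeneous deterministic Strichartz estimate and the fractional Leibniz rule, both stated in Section 4.

## 2. The noise: proof of (A)

Let $\|T\|_m$ be the Schatten norm, that is, the $\ell^m$ norm of the singular values of $T$. We complexify $\mathcal H$ when computing it. Recall Hölder's inequality $|\operatorname{tr}(T_1\cdots T_m)|\le\prod_i\|T_i\|_m$ [S, Chapter 2].

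**Lemma 1.** *Let $m$ be even. Let $T_i$ be finitely many operators with $\|T_i\|_m\le c_i$. Let $\xi_i\in L^m(\Omega)$ be real, with $\mathbb E[\xi_{i_1}\cdots\xi_{i_m}]\ge0$ for all choices of indices. Then*
$$\mathbb E\Big\|\sum_i\xi_iT_i\Big\|^m\le\mathbb E\Big(\sum_ic_i\xi_i\Big)^m.$$

*Proof.* For $T=\sum\xi_iT_i$,
$$\mathbb E\|T\|^m\le\mathbb E\operatorname{tr}\big((T^*T)^{m/2}\big)=\sum_{i_1,\dots,i_m}\mathbb E[\xi_{i_1}\cdots\xi_{i_m}]\operatorname{tr}(T_{i_1}^*T_{i_2}\cdots T_{i_{m-1}}^*T_{i_m}).$$
Each trace has modulus at most $c_{i_1}\cdots c_{i_m}$. ∎

**Step 1: the frequency bound.** Choose $0<\varepsilon\le\frac12$ with $\sigma\ge s-1+2\varepsilon$. Choose an even $m>d/\varepsilon$ with $\alpha<\beta-1/m$. Let $\Lambda=\langle\nabla\rangle^\varepsilon$ act on both components. (This extra gain is used only in Section 6.) We claim that

$$a_n:=\|\Lambda A_n\|_m\le C\langle n\rangle^\sigma|\phi_n|,\qquad\text{so that}\qquad a^2:=\sum_na_n^2<\infty.\tag{7}$$

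Multiplication by $e_n$, as a map $H^s\to H^{s-1+\varepsilon}$, is a weighted shift. Its singular values are $\langle j+n\rangle^{s-1+\varepsilon}\langle j\rangle^{-s}$ for $j\in\mathbb Z^d$. Moreover,
$$\langle j+n\rangle^{1-s-2\varepsilon}\langle j\rangle^{s}\langle n\rangle^{\sigma}\ge c>0.$$
Indeed, the two largest brackets are comparable, and any two of the three exponents have nonnegative sum, hence so do all three.

The singular values are therefore at most $C\langle n\rangle^\sigma\langle j+n\rangle^{-\varepsilon}$. Since $m\varepsilon>d$, (7) follows. As $S(t)$ is unitary and commutes with $\Lambda$,
$$\|\Lambda A_n(t)\|_m=a_n,\qquad\|\Lambda A_n(t)A_{n'}(t')\|_m\le a_na_{n'}.$$

**Step 2: moments.** Statements about $\mathbb X$ in this section refer only to $\beta=\frac12$. Divide $[r,t]$ into $N$ equal intervals $[t_j,t_{j+1}]$, and write $\Delta_jb=b(t_{j+1})-b(t_j)$. Set
$$X^N=\sum_{|n|\le N}\sum_jA_n(t_j)\,\Delta_jb_n,\qquad \mathbb X^N=\sum_{|n|,|n'|\le N}\ \sum_{i<j}A_n(t_j)A_{n'}(t_i)\,\Delta_jb_n\,\Delta_ib_{n'}.$$

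Since $\beta\ge\frac12$, the centred Gaussian variables $\Delta_jb_n$ have nonnegative covariances. By Wick's formula all their mixed moments are nonnegative, so Lemma 1 applies to both sums.

The process $\sum_{|n|\le N}a_nb_n$ is a standard scalar fractional Brownian motion $b$ times a constant at most $a$. Hence
$$\big\|\,\|\Lambda X^N\|\,\big\|_{L^m(\Omega)}\le a\|b(t)-b(r)\|_{L^m(\Omega)}\le Ca(t-r)^\beta,$$
$$\big\|\,\|\Lambda\mathbb X^N\|\,\big\|_{L^m(\Omega)}\le\frac{a^2}2\Big\|(b(t)-b(r))^2-\sum_j(\Delta_jb)^2\Big\|_{L^m(\Omega)}\le Ca^2(t-r).$$

For fixed $f$, the integrands $A_n(\tau)f$ and $A_n(\tau)A_{n'}(\tau')f$ are continuous, and bounded by $a_n\|f\|$ and $a_na_{n'}\|f\|$ respectively. The Wiener and Itô isometries and dominated convergence give $X^Nf\to X_{tr}f$ and $\mathbb X^Nf\to\mathbb X_{tr}f$ in $L^2(\Omega;\mathcal H)$.

Pass to a subsequence converging almost surely on a countable dense set of $f$. By Fatou's lemma, the limits extend to bounded operators, and $\Lambda X_{tr}$ and $\Lambda\mathbb X_{tr}$ satisfy the same two moment bounds.

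**Step 3: Kolmogorov's argument.** By additivity of the integrals, (5) holds almost surely at all dyadic times. Let $K_j$ and $\mathbb K_j$ be the maxima of $\|\Lambda X_{tr}\|$ and $\|\Lambda\mathbb X_{tr}\|$ over the $2^j$ dyadic intervals of length $2^{-j}$. Step 2 gives $\mathbb EK_j\le C2^{j/m-j\beta}$ and $\mathbb E\mathbb K_j\le C2^{j/m-j}$. So
$$K=\sum_j(2^{j\alpha}K_j+2^{2j\alpha}\mathbb K_j)<\infty\quad\text{almost surely.}$$

An interval with dyadic endpoints splits into dyadic intervals, at most two of each length. Thus (5) gives

$$\|\Lambda X_{tr}\|\le2K(t-r)^\alpha,\qquad\|\Lambda\mathbb X_{tr}\|\le(2K+4K^2)(t-r)^{2\alpha}.\tag{8}$$

By (5) and (8), both families extend continuously to all $r\le t$. The extension is a version of (4), since those integrals are $L^2$-continuous in $(r,t)$. This proves (A). ∎

## 3. The linear equation

A *clock* is a continuous function $w:[0,T]\to[0,2]$ such that $w_{tr}:=w(t)-w(r)\ge t-r$ for $r\le t$.

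**Lemma 2.** *Let $w$ be a clock, $\alpha>0$ and $\theta>1$. Let $\mu_{tr}$ be operators on a Banach space with*
$$\|\mu_{tr}-1\|\le Kw_{tr}^\alpha,\qquad\|\mu_{t\tau}\mu_{\tau r}-\mu_{tr}\|\le Kw_{tr}^\theta\qquad(r\le\tau\le t).$$
*Then the products $\mu^\Pi=\mu_{t_nt_{n-1}}\cdots\mu_{t_1t_0}$ over partitions $\Pi$ of $[r,t]$ have norm at most $C=C(K,\alpha,\theta)$. As $|\Pi|\to0$, they converge to operators $U_{tr}$ satisfying*
$$U_{t\tau}U_{\tau r}=U_{tr},\qquad\|U_{tr}-\mu_{tr}\|\le Cw_{tr}^\theta.$$

*Proof.* Change time so that $w(t)=t$, on an interval of length at most $2$. Let $\Pi$ have $n\ge2$ intervals. Suppose that all such products within $[r,t]$ with fewer than $n$ factors have norm at most $B\ge1$.

Some interior point $t_j$ satisfies $t_{j+1}-t_{j-1}\le2(t-r)/(n-1)$. Deleting it changes $\mu^\Pi$ by at most $B^2K(2(t-r)/(n-1))^\theta$. Repeating this gives

$$\|\mu^\Pi-\mu_{tr}\|\le B^2K'(t-r)^\theta,\qquad K'=2^\theta K\sum_{j\ge1}j^{-\theta}.\tag{9}$$

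Choose $\delta>0$ with $K\delta^\alpha+4K'\delta^\theta\le1$. Induction on $n$ in (9) gives $\|\mu^\Pi\|\le2$ whenever $t-r\le\delta$.

An arbitrary product splits into at most $1+2/\delta$ such short products and at most as many single factors. So one constant $B$ bounds all products, and (9) always holds.

If $\Pi'$ refines $\Pi$, telescoping and (9) give
$$\|\mu^{\Pi'}-\mu^\Pi\|\le C\sum_j(t_{j+1}-t_j)^\theta\le 2C|\Pi|^{\theta-1}.$$
Thus the limit exists. It is multiplicative by concatenation of partitions, and it inherits (9). ∎

**Proposition 3.** *Let $1\le p<2$ and $1-1/p<\alpha\le1/p$. Let $\mathbf X$ be an $\alpha$-driver with $\|\mathbf X\|\le M$. Suppose that $\|f\|\le N$ and $\|h_t-h_r\|\le Nw_{tr}^{1/p}$ for a clock $w$. Then (6) has exactly one solution with $y_0=f$. For some $\theta=\theta(\alpha,p)>1$ and $C=C(M,\alpha,p)$,*

$$\|y_t\|\le CN,\qquad\|y_t-y_r\|\le CNw_{tr}^\alpha,\qquad\|R_{tr}\|\le CNw_{tr}^\theta.\tag{10}$$

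*If $\tilde y,\tilde R$ correspond to the same $f,h$ and a driver with $\|\tilde{\mathbf X}\|\le M$, then $y-\tilde y$ and $R-\tilde R$ satisfy (10) with $N\|\mathbf X-\tilde{\mathbf X}\|$ in place of $N$.*

*Proof.* By scaling, take $N=1$. On $\mathcal H\oplus\mathbb R$ define the Euler step
$$\mu_{tr}(z,\lambda)=\big(z+G_{tr}z+\lambda(h_t-h_r),\ \lambda\big).$$
By (5),

$$(\mu_{t\tau}\mu_{\tau r}-\mu_{tr})(z,\lambda)=\big(Dz+\lambda G_{t\tau}(h_\tau-h_r),\ 0\big),\tag{11}$$

where
$$D=\begin{cases}X_{t\tau}X_{\tau r},&\alpha>\frac12,\\ X_{t\tau}\mathbb X_{\tau r}+\mathbb X_{t\tau}X_{\tau r}+\mathbb X_{t\tau}\mathbb X_{\tau r},&\alpha<\frac12.\end{cases}$$
So Lemma 2 applies, with $\theta=2\alpha$ and $\theta=\min(3\alpha,\alpha+1/p)$ respectively.

Define $(y_t,1)=U_{t0}(f,1)$. Then $(R_{tr},0)=(U_{tr}-\mu_{tr})(y_r,1)$, which gives (10) and (6).

For uniqueness, let $z$ be the difference of two solutions. Along a partition of $[0,t]$,
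$$z_{t_{j+1}}=(1+G_{t_{j+1}t_j})z_{t_j}+\rho_j,\qquad z_0=0,$$
where $\sum\|\rho_j\|\to0$ as the mesh tends to zero. The Euler products are bounded, so $\|z_t\|\le C\sum\|\rho_j\|\to0$.

Finally, let $\eta=\|\mathbf X-\tilde{\mathbf X}\|>0$. The map
$$(P,Q)\longmapsto\begin{pmatrix}P&(P-Q)/\eta\\0&Q\end{pmatrix}$$
is linear and preserves products and the identity. By (11), the image of $(\mu,\tilde\mu)$ satisfies the hypotheses of Lemma 2 with $K$ independent of $\eta$. The upper right entry of the conclusion gives
$$\|(U_{tr}-\mu_{tr})-(\tilde U_{tr}-\tilde\mu_{tr})\|\le C\eta\,w_{tr}^\theta.$$
Together with $\|\mu_{tr}-\tilde\mu_{tr}\|\le C\eta\,w_{tr}^\alpha$, this proves the difference bounds. ∎

## 4. Pathwise Strichartz estimates

We use two classical estimates on $\mathbb T^d$. Write $\|g\|_{W^{\rho,\ell}}=\|\langle\nabla\rangle^\rho g\|_{L^\ell}$.

**Strichartz estimate.** For $d\ge2$, call $(q,\ell)$ *admissible* if $2<q\le\infty$, $2\le\ell<\infty$ and $\frac2q+\frac{d-1}\ell\le\frac{d-1}2$. Then

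$$\|e^{\pm it\langle\nabla\rangle}g\|_{L^q([0,1];L^\ell)}\le C\|g\|_{H^{\gamma(q,\ell)}},\qquad\gamma(q,\ell)=\tfrac d2-\tfrac d\ell-\tfrac1q.\tag{12}$$

This is the standard local form of the Euclidean estimate [KT, Corollary 1.3]. It follows from that estimate by finite speed of propagation and the boundedness of $\langle\nabla\rangle-|\nabla|$.

**Fractional Leibniz rule** ([BOZ], iterated). If $\rho\ge0$, $1<\ell,\ell_1,\ell_2<\infty$ and $\frac1\ell=\frac1{\ell_1}+\frac{k-1}{\ell_2}$, then

$$\|u_1\cdots u_k\|_{W^{\rho,\ell}}\le C\sum_j\|u_j\|_{W^{\rho,\ell_1}}\prod_{i\ne j}\|u_i\|_{L^{\ell_2}}.\tag{13}$$

The point of the next lemma is that the time exponent $2$ can always be avoided.

**Lemma 4.** *Assume (2). There are exponents $1\le p<2<q_*<\infty$ and Sobolev spaces $Z,Z_i$ with the following property. Let $\mathcal F_T=L^p([0,T];Z)$, and let $\mathcal E_T$ be the intersection of one or two spaces $L^{q_i}([0,T];Z_i)$, for suitable $q_*\le q_i<\infty$. Then, uniformly in $T\le1$,*

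$$\text{(a) }\ \|\pi S(\cdot)f\|_{\mathcal E_T}\le C\|f\|,\qquad\text{(b) }\ \|(JF)_T\|\le C\|F\|_{\mathcal F_T},$$
$$\text{(c) }\ \|u_1\cdots u_k\|_{\mathcal F_T}\le C\prod_j\|u_j\|_{\mathcal E_T}.$$

*Proof.* **Case 1: $d=1$.** Take $\mathcal E_T=L^{2k}H^s$ and $\mathcal F_T=L^1H^{s-1}$. Unitarity gives (a) and (b). For (c), use Hölder's inequality and the following facts:

- $H^s\subset L^k$ and $L^1\subset H^{s-1}$ if $s_c\le s<\frac12$;
- $H^s\subset L^{2k}$ and $L^2\subset H^{s-1}$ if $\frac12\le s\le1$;
- $H^s$ is an algebra if $s>1$.

Now let $d\ge2$. For any admissible pair, (12) gives (a) for the space $L^qW^{s-\gamma(q,\ell),\ell}$. Its dual gives (b) for $L^{q'}W^{s-1+\gamma(q,\ell),\ell'}$.

**Case 2: $(k-1)(d-1)\ge4$.** Let
$$q_0=\frac{2(d+1)}{d-1},\qquad q_1=\frac{(k-1)(d+1)}2\ge q_0>2.$$
Both $(q_0,q_0)$ and $(q_1,q_1)$ are admissible, and
$$\gamma(q_0,q_0)=\tfrac12\le\gamma(q_1,q_1)=\tfrac d2-\tfrac2{k-1}\le s.$$
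So (a) and (b) hold for
$$\mathcal E_T=L^{q_0}W^{s-\frac12,q_0}\cap L^{q_1}L^{q_1},\qquad\mathcal F_T=L^{q_0'}W^{s-\frac12,q_0'}.$$
Since $\frac1{q_0'}=\frac1{q_0}+\frac{k-1}{q_1}$, (13) and Hölder's inequality in time give (c). This case includes $d\ge6$, $k=2$, $s=s_c$.

**Case 3: the five remaining pairs $(d,k)$.** Use the admissible pairs below, with $\kappa>0$ small enough that also $\gamma\le s$.

| $(d,k)$ | $(1/q,\ 1/\ell)$ | $(1/\tilde q,\ 1/\tilde\ell)$ | $\gamma=\gamma(q,\ell)$ | $\tilde\gamma=\gamma(\tilde q,\tilde\ell)$ |
|---|---|---|---|---|
| $(2,2)$ | $(\kappa,\ \frac12-2\kappa)$ | $(0,\ 4\kappa)$ | $3\kappa$ | $1-8\kappa$ |
| $(2,3)$ | $(\frac1{12}+\kappa,\ \frac13-2\kappa)$ | $(\frac14-\kappa,\ 2\kappa)$ | $\frac14+3\kappa$ | $\frac34-3\kappa$ |
| $(2,4)$ | $(\frac5{36},\ \frac29)$ | $(\frac7{36},\ \frac19)$ | $\frac5{12}$ | $\frac7{12}$ |
| $(3,2)$ | $(\kappa,\ \frac12-\kappa)$ | $(\frac12-\kappa,\ \kappa)$ | $2\kappa$ | $1-2\kappa$ |
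| $(4,2)$ | $(\frac3{20},\ \frac25)$ | $(\frac9{20},\ \frac15)$ | $\frac14$ | $\frac34$ |

Take $\mathcal E_T=L^qW^{s-\gamma,\ell}$ and $\mathcal F_T=L^{\tilde q'}W^{s-\gamma,\tilde\ell'}$. Then (a) holds, and so does (b), because $\gamma+\tilde\gamma\le1$. Every row satisfies $\frac kq+\frac1{\tilde q}\le1$ and $\frac k\ell+\frac1{\tilde\ell}\le1$. So (13) and Hölder's inequality give (c). ∎

**Lemma 5.** *Let $\alpha q_*>1$. If $\|y_0\|\le N$ and $\|y_t-y_r\|\le Nw_{tr}^\alpha$ for a clock $w$, then $\|\pi S(\cdot)y\|_{\mathcal E_T}\le CN$. The constant is independent of $w$ and $T$.*

*Proof.* Cut $[0,T]$ into $2^j$ intervals of equal $w$-length. Let $y^j$ be the step function that freezes $y$ at their left endpoints. The difference $y^{j+1}-y^j$ is constant on each of $2^{j+1}$ intervals and has norm at most $N2^{-j\alpha}$.

Apply Lemma 4(a) to each of these constant values and sum the $q_i$-th powers. This gives
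$$\|\pi S(\cdot)(y^{j+1}-y^j)\|_{\mathcal E_T}\le CN2^{j/q_*-j\alpha},$$
which is summable in $j$. Since $y^0\equiv y_0$ and $y^j\to y$ uniformly in $\mathcal H$, the lemma follows. ∎

We can now specify "sufficiently close to $\frac12$" in the theorem. It means

$$\max\big(\tfrac13,\ \tfrac1{q_*},\ 1-\tfrac1p\big)<\alpha<\tfrac1p,\qquad\alpha\ne\tfrac12.\tag{14}$$

This is a punctured neighbourhood of $\frac12$, because $p<2<q_*$.

**Proposition 6.** *Assume (14). For $f\in\mathcal H$ and $F\in\mathcal F_T$, equation (6) with $h=JF$ and $y_0=f$ has a unique solution $Y_{\mathbf X}(f,F)$, which is linear in $(f,F)$. If $\|\mathbf X\|,\|\tilde{\mathbf X}\|\le M$, then uniformly in $T\le1$,*

$$\|Y_{\mathbf X}(f,F)\|_*\le C_M\big(\|f\|+\|F\|_{\mathcal F_T}\big),\tag{15}$$

$$\|Y_{\mathbf X}(f,F)-Y_{\tilde{\mathbf X}}(f,F)\|_*\le C_M\|\mathbf X-\tilde{\mathbf X}\|\big(\|f\|+\|F\|_{\mathcal F_T}\big).\tag{16}$$

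*Proof.* Use the clock
$$w(t)=t+\|F\|_{\mathcal F_t}^p\big/\|F\|_{\mathcal F_T}^p,$$
or $w(t)=t$ if $F=0$. Lemma 4(b), applied to $\mathbf 1_{[r,t]}F$, gives $\|h_t-h_r\|\le C\|F\|_{\mathcal F_T}w_{tr}^{1/p}$. So Proposition 3 applies.

The bounds (10) control the $V^{1/\alpha}$ norm directly, and the $\mathcal E_T$ norm by Lemma 5. The same holds for the difference. Linearity follows from uniqueness. ∎

## 5. The nonlinear equation: proof of (B) and (C)

Put $L(f,F)=\pi S(\cdot)Y_{\mathbf X}(f,F)$ and $z=L(f,0)$. By Proposition 6, solutions of (1) correspond, through $y=Y_{\mathbf X}(f,\mp u^k)$, to fixed points in $\mathcal E_T$ of
$$\Gamma u=z\mp L(0,u^k).$$
Let $M\ge\|\mathbf X\|+1$. By (15) and Lemma 4(c),

$$\|\Gamma u-\Gamma v\|_{\mathcal E_T}\le C'_M\big(\|u\|_{\mathcal E_T}+\|v\|_{\mathcal E_T}\big)^{k-1}\|u-v\|_{\mathcal E_T}.\tag{17}$$

**Existence.** Choose $\delta=\delta_M>0$ with $C'_M(4\delta)^{k-1}\le\frac12$. If $\|z\|_{\mathcal E_T}\le\delta$, then $\Gamma$ is a $\frac12$-contraction of the closed ball of radius $2\delta$. The time exponents of $\mathcal E_T$ are finite, so we can choose $T>0$ with $\|z\|_{\mathcal E_T}\le\delta/2$.

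**Lipschitz dependence.** By (15) and (16), the bound $\|z\|_{\mathcal E_T}\le\delta$ persists on a neighbourhood of $(f,\mathbf X)$. For any two points of this neighbourhood, (15)–(17) give
$$\|u_1-u_2\|_{\mathcal E_T}\le\tfrac12\|u_1-u_2\|_{\mathcal E_T}+C\big(\|f_1-f_2\|+\|\mathbf X_1-\mathbf X_2\|\big).$$
Thus $u\in\mathcal E_T$ and $u^k\in\mathcal F_T$ are Lipschitz functions of the data and the driver. By (15) and (16), so is $y$ in the norm $\|\cdot\|_*$.

**Uniqueness.** Let $u,v\in\mathcal E_T$ be fixed points of any size, and let $[0,t_0]$ be the largest interval on which they agree almost everywhere. Suppose $t_0<T$. Since $u^k-v^k$ vanishes before $t_0$, the proof of (17) gives, for $t>t_0$,
$$\|u-v\|_{\mathcal E_t}\le C'_M\big(\|\mathbf 1_{[t_0,t]}u\|_{\mathcal E_t}+\|\mathbf 1_{[t_0,t]}v\|_{\mathcal E_t}\big)^{k-1}\|u-v\|_{\mathcal E_t}.$$
The prefactor tends to zero as $t\downarrow t_0$, which contradicts the choice of $t_0$. This proves (B).

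**The stopping time.** Parts (A) and (B) give the first assertion of (C). For the second, use the completed filtration of $W$.

Everything above on $[0,t]$ depends only on the driver restricted to $[0,t]$. Denote the norm of that restriction by $\|\mathbf X\|_{[0,t]}$. This process is adapted. It is continuous and starts at zero, because Section 2 also applies with an exponent slightly larger than $\alpha$.

The process $\|z\|_{\mathcal E_t}$ is also continuous and starts at zero. It is adapted, because $z$ is obtained as a limit of Euler products. Hence
$$T=1\wedge\inf\big\{t:\ \|\mathbf X\|_{[0,t]}\ge1\ \text{ or }\ \|z\|_{\mathcal E_t}\ge\delta_2/2\big\}$$
is a positive stopping time, and the contraction works on $[0,T]$ with $M=2$. Each Picard iterate is adapted, again as a limit of Euler products, and therefore so is the solution. This proves (C). ∎

## 6. Identification with the solutions of Chapouto, Li and Oh

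The theorem is proved. We now check that it also gives the finer formulations in [CLO, Propositions 6.1 and 7.1].

**Their uniqueness classes are contained in ours.** Their solutions are continuous and have finite $\rho$-variation, where $\rho=2$ in the Young case and $\rho=1/\alpha$ in the rough case. In both cases $\rho<q_*$.

Let $V(t)$ be the $\rho$-th power of the variation on $[0,t]$. It is continuous [FV, Proposition 5.8]. So Lemma 5 applies with exponent $1/\rho$ and clock $t+V(t)/(1+V(T))$, and gives $u\in\mathcal E_T$.

The Young integral, or the rough integral with Gubinelli derivative $y$, has by construction increments $G_{tr}y_r+O(\omega(r,t)^\theta)$. Here $\theta>1$ and $\omega$ is a continuous superadditive control. This implies (6).

**Our solutions lie in their spaces.** In the Young case, we may decrease $\alpha>\frac12$ until (14) holds. Continuous paths in $V^{1/\alpha}$ embed continuously in their space $U^2$, since $1/\alpha<2$ [HHK, Corollary 2.6].

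In the rough case, they assume that the driver's Hölder bounds hold from $\mathcal H^s$ to $\mathcal H^{s+\varepsilon}$, as in (8). They write $y=v+(f+h)$. Besides $y\in V^{1/\alpha}$, they require the following, for $\nu>\frac12$ close to $\frac12$:

1. $f+h$ and the remainder $y_t-y_r-X_{tr}y_r$ have finite $1/\nu$-variation in $\mathcal H^s$.
2. $v$ is continuous with finite $1/\alpha$-variation in $\mathcal H^{s+\varepsilon}$.

The remainder equals $\mathbb X_{tr}y_r+(h_t-h_r)+R_{tr}$. So the first property follows from (10) for every $\nu\le\min(2\alpha,1/p)$.

For the second, rewrite the Euler step in the variable $v=y-f-h$:
$$(z,\lambda)\longmapsto\big(z+G_{tr}(z+\lambda(f+h_r)),\ \lambda\big).$$
Its defect is (11) with $z$ replaced by $z+\lambda(f+h_r)$. Every term of that defect has $X$ or $\mathbb X$ as its leftmost factor. So the proof of Proposition 3 applies on $\mathcal H^{s+\varepsilon}\oplus\mathbb R$. It gives (10) and the difference bounds for $v$ in $\mathcal H^{s+\varepsilon}$.

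All these quantities are bounded linear functions of $(f,F)$ and locally Lipschitz functions of the driver. Since $F=\mp u^k$ is locally Lipschitz by Section 5, the solution map is locally Lipschitz in their norms too.

**For $\beta=\frac12$, the integral is the Itô integral.** With the stopping time of Section 5, the process $\bar y_t=y_{t\wedge T}$ is adapted and continuous, and it is bounded by (15). Along deterministic partitions of $[0,t]$ with mesh tending to zero,
$$\sum_jX_{t_{j+1}t_j}\bar y_{t_j}\longrightarrow\sum_n\int_0^tA_n(\tau)\bar y_\tau\,db_n(\tau)\quad\text{in }L^2(\Omega;\mathcal H).$$
The terms of $\sum_j\mathbb X_{t_{j+1}t_j}\bar y_{t_j}$ are orthogonal, so its second moment is $O\big(\sum_j(t_{j+1}-t_j)^2\big)\to0$. Thus $y$ solves the Itô equation up to time $T$.
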